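\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Cov}{Cov}

\title{An elementary proof of the limit theorems for slowed $t$-TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Van Peski's theorems on the $t\to1$ asymptotics of slowed $t$-TASEP. Starting from the jump rates, we obtain
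\begin{enumerate}
\item the law of large numbers, from a second moment bound;
\item the Gaussian fluctuations and their stationary long-time limit, from a triangular linear ODE; and
\item the bulk limit, with covariance $\int_0^\infty y^2e^{-y^2-|b-a|y}\,dy$, as a limit of Riemann sums.
\end{enumerate}
The key point is that the stationary covariances obey a recursion which is solved by a finite sum of positive terms. No symmetric functions, moment formulas, orthogonal polynomials or steepest descent are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model and its limit theorems.}

Fix $t\in(0,1)$. \emph{Slowed $t$-TASEP}, introduced by Van Peski \cite{VP} as a variant of $q$-TASEP \cite{BC}, is the continuous-time Markov chain on integer sequences $x_1>x_2>\cdots$ in which $x_k$ increases by one at rate
\begin{equation}\label{eq:rates}
t^{x_k+k}\bigl(1-t^{x_{k-1}-x_k-1}\bigr)=t^{x_k+k}-t^{x_{k-1}+k-1},\qquad x_0:=\infty .
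\end{equation}
Throughout, the chain starts from $x_k(0)=-k$, and $t=e^{-\eps}$. Convergence in distribution of an infinite random vector means convergence of its finite-dimensional marginals.

The main result of \cite{VP} is the bulk limit, Theorem \ref{thm:bulk} below. It describes a Gaussian vector produced by two earlier theorems, so we prove all three, numbered as in \cite{VP}. The first involves the truncated exponentials $P_k(\tau):=\sum_{j=0}^k\tau^j/j!$.

\begin{theorem}\label{thm:lln}
For all $\tau>0$ and $k\ge1$, as $\eps\to0^+$,
\[
\eps\, x_k(\tau/\eps)\longrightarrow c_k(\tau):=\log P_k(\tau)-\log P_{k-1}(\tau)\qquad\text{in probability.}
\]
\end{theorem}

The second concerns fluctuations. We include in it the central limit theorem, which \cite{VP} states as a separate proposition.

\begin{theorem}\label{thm:stat}
\leavevmode
\begin{enumerate}
\item[(i)] For each $\tau>0$, the vector $\bigl(\eps^{1/2}(x_k(\tau/\eps)-\E x_k(\tau/\eps))\bigr)_{k\ge1}$ converges in distribution as $\eps\to0^+$ to a centered Gaussian vector $(X^{(k)}_\tau)_{k\ge1}$.
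\item[(ii)] The system
\begin{equation}\label{eq:sde}
dZ^{(k)}_T=\bigl((k-1)Z^{(k-1)}_T-kZ^{(k)}_T\bigr)\,dT+dW^{(k)}_T,\qquad k\ge1,
\end{equation}
driven by independent standard Brownian motions, has a stationary solution. This solution is unique in law and is centered Gaussian. As $\tau\to\infty$, $(X^{(k)}_\tau)_{k\ge1}$ converges in distribution to $(Z^{(k)}_0)_{k\ge1}$.
\item[(iii)] For $r\ge s\ge1$, integrating over positively oriented circles about $0$ with $|w|<|z|$,
\begin{equation}\label{eq:contour}
\Cov(Z^{(r)}_T,Z^{(s)}_T)=\frac1{4\pi^2}\oint\!\oint\frac{w}{z-w}\,\frac{r!\,s!}{z^rw^s}\,e^{z+w}\Bigl(1-\frac zr\Bigr)\Bigl(1-\frac ws\Bigr)\frac{dz}z\frac{dw}w .
\end{equation}
\end{enumerate}
\end{theorem}

The integral is not symmetric in $r$ and $s$, and the ordering $r\ge s$ is the convention of \cite[\S7]{VP}. For the bulk limit, let $(Y_T)_{T\ge0}$ be the piecewise linear function with $Y_0=0$ and $Y_k=Z^{(k)}_0$ at integers $k\ge1$.

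\begin{theorem}\label{thm:bulk}
Put $R^{(T)}_a:=T^{1/4}Y_{T+a\sqrt T}$. As $T\to\infty$, the finite-dimensional distributions of $R^{(T)}$ tend to those of the centered stationary Gaussian process $(R_a)_{a\in\R}$ determined by
\[
\Cov(R_a,R_b)=\int_0^\infty y^2e^{-y^2-|b-a|y}\,dy .
\]
\end{theorem}

\subsection{A recursion for the covariances.}

Our proof is organized around the symmetric array $(C_{r,s})_{r,s\ge1}$ defined, by induction on $r+s$, through
\begin{equation}\label{eq:rec}
(r+s)\,C_{r,s}=(r-1)\,C_{r-1,s}+(s-1)\,C_{r,s-1}+\one(r=s).
\end{equation}
Here and below, matrix entries with an index $0$ are zero. The covariances of $X_\tau$ solve an ODE, and l'H\^opital's rule turns this ODE into \eqref{eq:rec} as $\tau\to\infty$. The stationary covariances of \eqref{eq:sde} also satisfy \eqref{eq:rec}, so the two laws are matched before either is computed. We then check by hand that
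\begin{equation}\label{eq:sum}
C_{r,s}=\sum_{m=1}^s m^2\,\frac{(r-1)!\,(s-1)!}{(r+m)!\,(s-m)!},\qquad r\ge s\ge1 .
\end{equation}
This formula explains the integral in Theorem \ref{thm:bulk}. With $m\approx y\sqrt T$, the factor $m^2$ becomes $y^2$ and the ratio of factorials becomes $e^{-y^2-|b-a|y}$.

\subsection{Discussion: integrable and Markov chain methods.}

The only earlier proof of these theorems that we know of is the original one. It identifies the particle system with a Hall--Littlewood process and takes a Plancherel limit of moment formulas of Bufetov and Matveev \cite{BM}. A lemma of Borodin and Gorin \cite{BG} then gives Gaussian limits, whose covariances are $(r+s)$-fold contour integrals. These are reduced to \eqref{eq:contour} using orthogonal polynomials from Borodin, Corwin and Ferrari \cite{BCF}. Stationarity is verified with the help of a computer-checked identity, and the bulk limit is found by steepest descent. We use none of these steps. We do not recover the Hall--Littlewood description or the intermediate many-fold integrals, which are of independent interest.

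Several of our ingredients have precedents. The limiting ODE and its linearization are derived heuristically in \cite[\S6, \S8]{VP}, where it is remarked that convergence to SDEs could be proved along the lines of \cite{BCT}. The recursion \eqref{eq:rec} appears in \cite[\S8]{VP} as a condition to be checked on \eqref{eq:contour}, and the geometric expansion of $w/(z-w)$ is used there too. Sections \ref{sec:lln} and \ref{sec:clt} are an instance of Kurtz's fluid and diffusion approximations for density-dependent chains \cite{K70,K71}; we prove what we need directly. For the related two-dimensional SDEs of \cite{BCF}, Chen \cite{Chen} has already replaced contour integrals by real-variable arguments. That work uses pure death chains together with normal and Poisson approximations, while \eqref{eq:sum} lets us do without any local limit theorem. Finally, the identity \eqref{eq:cubic} below is a known binomial sum, posed as a problem by Bruckman; see \cite{Tuenter}.

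What we add is the direct passage from the dynamics to \eqref{eq:rec}, and the use of \eqref{eq:sum} to obtain both \eqref{eq:contour} and the bulk limit. No result from the works above is assumed in the proofs.

\subsection{Outline.}

Section \ref{sec:prelim} records the generator of the rescaled chain. Theorem \ref{thm:lln} is proved in Section \ref{sec:lln}, and Theorem \ref{thm:stat}(i) in Section \ref{sec:clt}. Section \ref{sec:long} contains the rest of Theorem \ref{thm:stat}, along with \eqref{eq:sum}. Theorem \ref{thm:bulk} is proved in Section \ref{sec:bulk}. A reader who takes \eqref{eq:sde} as the definition of $Z$ and wants only the bulk limit needs just Lemmas \ref{lem:ou} and \ref{lem:sum} and Section \ref{sec:bulk}.

\section{Markov chain preliminaries}\label{sec:prelim}

Fix $n\ge1$ and set $U_k(\tau):=\eps\,(x_k(\tau/\eps)+k)$. By \eqref{eq:rates}, $U=(U_1,\dots,U_n)$ is a Markov chain in $[0,\infty)^n$, started at $0$, with generator
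\[
Lf(u)=\eps^{-1}\sum_{k=1}^n v_k(u)\bigl(f(u+\eps\mathbf e_k)-f(u)\bigr),\qquad v_k(u):=e^{-u_k}-e^{-u_{k-1}} .
\]
Here $u_0:=\infty$ and $\mathbf e_1,\dots,\mathbf e_n$ is the standard basis. On $[0,\infty)^n$ the map $v=(v_1,\dots,v_n)$ is $2$-Lipschitz for the Euclidean norm and has bounded second derivatives.

Along the chain, $v_k(U)\ge0$ and $\sum_kv_k(U)=e^{-U_n}\le1$. The number of jumps up to time $\tau$ is therefore dominated by a Poisson variable of mean $\tau/\eps$. Hence Dynkin's formula
\begin{equation}\label{eq:dynkin}
\frac{d}{d\tau}\E f(\tau,U(\tau))=\E\bigl[(\partial_\tau f+Lf)(\tau,U(\tau))\bigr]
\end{equation}
holds for every smooth $f$ such that $f$ and $\partial_\tau f$ grow at most polynomially in $u$, locally uniformly in $\tau$.

\section{Law of large numbers}\label{sec:lln}

In this section we show that $U$ stays within $O(\eps^{1/2})$ of $c=(c_1,\dots,c_n)$. Note that $c(0)=0$ and $c(\tau)\in[0,\infty)^n$. Put $\alpha_k:=P_k'/P_k$. Then $\alpha_0=0$, and $\alpha_k=P_{k-1}/P_k=e^{-c_k}$ for $k\ge1$. Consequently
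\begin{equation}\label{eq:ode}
c_k'=\alpha_k-\alpha_{k-1}=v_k(c).
\end{equation}

\begin{lemma}\label{lem:L2}
The vector $\xi(\tau):=\eps^{-1/2}(U(\tau)-c(\tau))$ satisfies $\E|\xi(\tau)|^2\le e^{4\tau}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:dynkin} to $f=\eps^{-1}|u-c(\tau)|^2$. By \eqref{eq:ode} and the Lipschitz bound,
\[
\frac d{d\tau}\E|\xi|^2=2\eps^{-1}\,\E\la U-c,\;v(U)-v(c)\ra+\E\sum_kv_k(U)\le4\,\E|\xi|^2+1 .
\]
Since $\xi(0)=0$, this gives $\E|\xi(\tau)|^2\le(e^{4\tau}-1)/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
Take $n\ge k$. Then $\eps x_k(\tau/\eps)-c_k(\tau)=\eps^{1/2}\xi_k(\tau)-\eps k$, which tends to $0$ in $L^2$.
\end{proof}

\section{Gaussian fluctuations}\label{sec:clt}

In this section we find the limit of the characteristic function of $\xi$, by a second use of \eqref{eq:dynkin}. Let $J(\tau)$ be the Jacobian matrix of $v$ at $c(\tau)$. Its nonzero entries are $J_{k,k}=-\alpha_k$ and $J_{k,k-1}=\alpha_{k-1}$. Let $D(\tau)$ be the diagonal matrix with entries $v_k(c)=\alpha_k-\alpha_{k-1}$, and let the symmetric matrix $\Sigma(\tau)$ solve the linear ODE
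\begin{equation}\label{eq:Sigma}
\Sigma'=J\Sigma+\Sigma J^{\top}+D,\qquad\Sigma(0)=0 .
\end{equation}
Because $J$ is lower triangular, the entries $\Sigma_{r,s}$ do not depend on $n$.

\begin{proposition}\label{prop:clt}
For each $\tau_0>0$, both $\xi(\tau_0)$ and $\xi(\tau_0)-\E\xi(\tau_0)$ converge in distribution as $\eps\to0^+$ to the centered Gaussian vector with covariance matrix $\Sigma(\tau_0)$.
\end{proposition}

\begin{proof}
Given $\theta_0\in\R^n$, let $\theta(\tau)$ solve $\theta'=-J^\top\theta$ on $[0,\tau_0]$ with $\theta(\tau_0)=\theta_0$. Put $q:=\la\theta,\Sigma\theta\ra$. By \eqref{eq:Sigma}, $q(0)=0$ and $q'=\la\theta,D\theta\ra=\sum_kv_k(c)\theta_k^2$. Consider
\[
f(\tau,u):=\exp\Bigl(i\eps^{-1/2}\la\theta(\tau),u-c(\tau)\ra+\tfrac12q(\tau)\Bigr).
\]
At $u=U(\tau)$, expanding $e^{i\eps^{1/2}\theta_k}$ to second order gives
\begin{align*}
\frac{\partial_\tau f+Lf}{f}
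&=i\la\theta',\xi\ra-i\eps^{-1/2}\la\theta,v(c)\ra+\frac{q'}2+\eps^{-1}\sum_kv_k(U)\bigl(e^{i\eps^{1/2}\theta_k}-1\bigr)\\
&=i\bigl\la\theta,\;\eps^{-1/2}(v(U)-v(c))-J\xi\bigr\ra-\frac12\sum_k\bigl(v_k(U)-v_k(c)\bigr)\theta_k^2+O(\eps^{1/2}).
\end{align*}
Implied constants in this proof are deterministic, and uniform in $\eps$ and $\tau\in[0,\tau_0]$. Recall that $U=c+\eps^{1/2}\xi$. The first term on the last line is $O(\eps^{1/2}|\xi|^2)$ by Taylor's theorem, and the second is $O(\eps^{1/2}|\xi|)$ by the Lipschitz bound. Since $|f|=e^{q/2}$ is bounded, \eqref{eq:dynkin} and Lemma \ref{lem:L2} show that $\frac d{d\tau}\E f(\tau,U(\tau))=O(\eps^{1/2})$. As $f(0,0)=1$, we conclude that
\[
\E\, e^{i\la\theta_0,\xi(\tau_0)\ra}=e^{-\frac12\la\theta_0,\Sigma(\tau_0)\theta_0\ra}+O(\eps^{1/2}).
\]
L\'evy's continuity theorem gives the claim for $\xi(\tau_0)$. This family is bounded in $L^2$, hence uniformly integrable, so also $\E\xi(\tau_0)\to0$.
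\end{proof}

Since $\xi_k(\tau)-\E\xi_k(\tau)=\eps^{1/2}(x_k(\tau/\eps)-\E x_k(\tau/\eps))$, this proves Theorem \ref{thm:stat}(i), with $\Cov(X^{(r)}_\tau,X^{(s)}_\tau)=\Sigma_{r,s}(\tau)$.

\begin{remark}
In \cite[\S7]{VP} the particles are observed at time $\tau/(1-t)$ instead of $\tau/\eps$. The two times differ by at most $\tau$, and all jump rates are at most $1$. The corresponding positions therefore differ by at most $\tau$ in $L^1$, and the limit $X_\tau$ is the same.
\end{remark}

\section{Long-time limit and stationary covariances}\label{sec:long}

In this section we arrive at the recursion \eqref{eq:rec} twice, once from the particle system and once from the SDEs, and then solve it.

\begin{proposition}\label{prop:long}
For all $r,s\ge1$, $\Sigma_{r,s}(\tau)\to C_{r,s}$ as $\tau\to\infty$.
\end{proposition}

\begin{proof}
We induct on $r+s$. Since $(P_rP_s)'=(\alpha_r+\alpha_s)P_rP_s>0$, the $(r,s)$ entry of \eqref{eq:Sigma} can be written as
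\[
\frac{(P_rP_s\Sigma_{r,s})'}{(P_rP_s)'}=\frac{\alpha_{r-1}\Sigma_{r-1,s}+\alpha_{s-1}\Sigma_{r,s-1}+\one(r=s)(\alpha_r-\alpha_{r-1})}{\alpha_r+\alpha_s}.
\]
As $P_k$ is a polynomial of degree $k$, we have $\tau\alpha_k(\tau)\to k$. By the inductive hypothesis (not needed when $r=s=1$) and \eqref{eq:rec}, the right side tends to $C_{r,s}$. Since $P_rP_s\to\infty$, l'H\^opital's rule gives $\Sigma_{r,s}\to C_{r,s}$.
\end{proof}

\begin{lemma}\label{lem:ou}
The system \eqref{eq:sde} has a stationary solution, unique in law. It is centered Gaussian, with $\Cov(Z^{(r)}_T,Z^{(s)}_T)=C_{r,s}$.
\end{lemma}

\begin{proof}
The first $n$ equations read $dZ=MZ\,dT+dW$. The matrix $M$ is lower triangular with eigenvalues $-1,\dots,-n$, so $e^{TM}$ decays exponentially. Extend $W$ to negative times. Then
\[
Z_T:=\int_{-\infty}^Te^{(T-\sigma)M}\,dW_\sigma
\]
is a stationary centered Gaussian solution, and by triangularity these solutions are consistent in $n$. Any solution $\tilde Z$ with the same noise satisfies $\tilde Z_T-Z_T=e^{TM}(\tilde Z_0-Z_0)\to0$. So if $\tilde Z$ is stationary, it has the same finite-dimensional distributions as $Z$.

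The covariance matrix of $Z_T$ is $S=\int_0^\infty e^{\sigma M}e^{\sigma M^\top}d\sigma$, and
\[
MS+SM^\top=\int_0^\infty\frac d{d\sigma}\bigl(e^{\sigma M}e^{\sigma M^\top}\bigr)\,d\sigma=-I .
\]
Entry by entry this is \eqref{eq:rec}, so $S_{r,s}=C_{r,s}$.
\end{proof}

\begin{lemma}\label{lem:sum}
For $r\ge s\ge1$,
\[
C_{r,s}=\sum_{m=1}^sm^2p_m,\qquad\text{where}\quad p_m=p_m(r,s):=\frac{(r-1)!\,(s-1)!}{(r+m)!\,(s-m)!}.
\]
\end{lemma}

\begin{proof}
Call the sum $F_{r,s}$, and extend $F$ symmetrically. It suffices to check that $F$ satisfies \eqref{eq:rec} for $r\ge s$. Comparing factorials term by term gives
\begin{align}
(s-1)F_{r,s-1}&=\sum_{m=1}^s(s-m)\,m^2p_m\qquad(r\ge s),\label{eq:shift}\\
(r-1)F_{r-1,s}&=\sum_{m=1}^s(r+m)\,m^2p_m\qquad(r>s).\notag
\end{align}
For $r>s$ these add up to $(r+s)F_{r,s}$, as required.

For $r=s$ we need $2rF_{r,r}-2(r-1)F_{r,r-1}=1$. By \eqref{eq:shift}, this says that
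\begin{equation}\label{eq:cubic}
\sum_{m=1}^r2m^3p_m=1 .
\end{equation}
Put $G_m:=(r+m^2-m)(r+m)p_m$, with $p_{r+1}:=0$. For $1\le m\le r$ we have $(r+m+1)p_{m+1}=(r-m)p_m$, and so
\[
G_m-G_{m+1}=\bigl[(r+m^2-m)(r+m)-(r+m^2+m)(r-m)\bigr]p_m=2m^3p_m .
\]
The sum in \eqref{eq:cubic} therefore telescopes to $G_1=r(r+1)p_1=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
Part (i) was proved in Section \ref{sec:clt}. Part (ii) follows from Proposition \ref{prop:long} and Lemma \ref{lem:ou}, because centered Gaussian vectors converge when their covariances do.

For (iii), insert $\frac w{z-w}=\sum_{m\ge1}(w/z)^m$ into \eqref{eq:contour}; the series converges uniformly on the contours. The $m$th term extracts the coefficients of $z^{r+m}$ and $w^{s-m}$ from
\[
r!\,e^z\Bigl(1-\frac zr\Bigr)=(r-1)!\sum_{j\ge0}\frac{r-j}{j!}z^j,\qquad s!\,e^w\Bigl(1-\frac ws\Bigr)=(s-1)!\sum_{j\ge0}\frac{s-j}{j!}w^j .
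\]
The product of these coefficients is $-m^2p_m$ for $m\le s$, and $0$ for $m>s$. Since $(2\pi i)^2/(4\pi^2)=-1$, the right side of \eqref{eq:contour} equals $\sum_{m=1}^sm^2p_m=C_{r,s}$.
\end{proof}

\section{Bulk fluctuations}\label{sec:bulk}

In this section we read Lemma \ref{lem:sum} as a Riemann sum and deduce the main theorem.

\begin{proposition}\label{prop:riemann}
Let $r\ge s$ be positive integers depending on $T$. Suppose that $r/T\to1$, $s/T\to1$ and $(r-s)/\sqrt T\to\delta\in[0,\infty)$ as $T\to\infty$. Then
\[
\sqrt T\,C_{r,s}\longrightarrow\int_0^\infty y^2e^{-y^2-\delta y}\,dy .
\]
\end{proposition}

\begin{proof}
For $1\le m\le s$ write
\[
h_m:=rs\,p_m=\prod_{j=1}^m\frac{s-j+1}{r+j}=\prod_{j=1}^m(1-\eta_j),\qquad\eta_j:=\frac{r-s+2j-1}{r+j}\in(0,1),
\]
and set $h_m:=0$ for $m>s$. By Lemma \ref{lem:sum},
\[
\sqrt T\,C_{r,s}=\frac{T^2}{rs}\int_0^\infty g_T(y)\,dy,\qquad\text{where } g_T(y):=\frac{m^2}{T}\,h_m\ \text{ with } m=\lceil y\sqrt T\rceil .
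\]
The prefactor tends to $1$. Fix $y>0$. For large $T$ we have $m\le s$, and uniformly in $j\le m$ we have $r+j\sim T$ and $\eta_j=O(T^{-1/2})$. The numerators of $\eta_1,\dots,\eta_m$ sum to $m(r-s)+m^2$. Hence
\[
\log h_m=-(1+o(1))\,\frac{m(r-s)+m^2}{T}\longrightarrow-\delta y-y^2,
\]
so that $g_T(y)\to y^2e^{-y^2-\delta y}$.

Next, take $T\ge1$ large enough that $r+s\le3T$. Then $\eta_j\ge(2j-1)/(3T)$ for $j\le s$, so $h_m\le e^{-m^2/(3T)}$ for every $m$. Thus $0\le g_T(y)\le(y+1)^2e^{-y^2/3}$ for all $y>0$, and dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bulk}]
Fix $a,b\in\R$ and let $T$ be large. By the definition of $Y$ and Lemma \ref{lem:ou}, $\Cov(R^{(T)}_a,R^{(T)}_b)$ is a convex combination of four numbers $\sqrt T\,C_{r,s}$, where $r$ is the floor or ceiling of $T+a\sqrt T$ and $s$ is the floor or ceiling of $T+b\sqrt T$. In each case $|r-s|/\sqrt T\to|b-a|$. Since $C$ is symmetric, we may apply Proposition \ref{prop:riemann} to $\max(r,s)$ and $\min(r,s)$, which gives
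\[
\Cov(R^{(T)}_a,R^{(T)}_b)\longrightarrow\int_0^\infty y^2e^{-y^2-|b-a|y}\,dy .
\]
This kernel is positive semidefinite, being a limit of covariances, and it depends only on $b-a$. It therefore determines a centered stationary Gaussian process $R$, uniquely in law. Each $R^{(T)}$ is centered Gaussian, so convergence of covariances implies convergence of finite-dimensional distributions.
\end{proof}

\end{document}
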